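\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\begin{document}
\title{\bf Random vicious walks and the GOE edge:\\ the whole range and the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the lock step model, infinitely many walkers start from the non-negative even sites and move simultaneously by $\pm1$ without meeting. Condition them to make $k$ left moves in $N$ time steps. Baik showed that the leftmost walker has GOE Tracy--Widom fluctuations when $k$ is of order $N^2$. We prove that, for all $N$ and $k$, the joint law of the first $m$ walkers is within total variation distance $C_m\sigma^{-2}$ of the top $m$ points of the GOE Airy process, rescaled and rounded to integers. Here $\sigma\asymp\min(k^{1/6},Nk^{-1/3})$ is the size of the fluctuations, and the order $\sigma^{-2}$ is exact. GOE statistics hold precisely when $1\ll k\ll N^3$, and for $k$ of order $N^3$ the limit is a discrete Pfaffian process. The proof writes the probabilities of the unconditioned model as ordered products of bounded operators. The conditioning is handled by an exact recurrence in $k$.
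\end{abstract}

\section{Introduction}

The lock step model is one of the two vicious walker models of Fisher \cite{Fisher}. Walkers $P_1,P_2,\dots$ start at the sites $0,2,4,\dots$. At each time step every walker moves one unit to the left or to the right, and no two walkers may share a site. We put the uniform probability $\Prob$ on the finite set of path configurations with $N$ time steps and a total of $k$ left moves. Let $L_j$ be the number of left moves of $P_j$.

Baik \cite{Baik} proved that if $0<t<1$ is fixed and $k=\frac{t^2}{1-t^2}N^2+o(N^{4/3})$, then $L_1$, centered and scaled, converges with all its moments to the GOE Tracy--Widom distribution $F_1$ of \cite{TW1}. He expected $L_j$ to correspond to the $j$th largest GOE eigenvalue. We prove this jointly in $j$, in the largest possible range of $(N,k)$, and with the exact rate in total variation.

We first describe the limits. For functions on $[0,\infty)$ put $\omega(f,g)=\int_0^\infty(fg'-f'g)\,dr$. Given a family $A=(A_x)$ of smooth, rapidly decreasing functions, set $B_x(r)=\int_r^\infty A_x$ and
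\begin{equation}\label{K}
\mathcal K_A(x,y)=\begin{pmatrix}\omega(A_x,A_y)&A_x(0)-\omega(A_x,B_y)\\ -A_y(0)-\omega(B_x,A_y)&\omega(B_x,B_y)-B_x(0)+B_y(0)-\sgn(x-y)\end{pmatrix}.
\end{equation}
For $A_x(r)=\Ai(x+r)$, integration by parts shows that the entries of $\frac12\mathcal K_A$ are $\partial_yS(x,y)$, $S(x,y)$, $-S(y,x)$ and $\int_y^xS(z,y)\,dz-\frac12\sgn(x-y)$, where
\[
S(x,y)=\int_0^\infty\Ai(x+r)\Ai(y+r)\,dr+\frac12\Ai(x)\Bigl(1-\int_y^\infty\Ai\Bigr).
\]
This is the GOE soft edge kernel \cite{TW2}. The \emph{GOE Airy process} $\xi_1>\xi_2>\cdots$ is the point process with correlation functions $\Pf[\frac12\mathcal K_A(x_i,x_j)]$. It is the limit of the scaled largest eigenvalues of a GOE matrix, and $\xi_1$ has distribution $F_1$.

For $N,k\ge1$ define $t\in(0,1)$, $\eta$ and $\sigma$ by
\begin{equation}\label{par}
k=\frac{Nt(1+Nt)}{1-t^2},\qquad \eta=\frac{2t}{1+t},\qquad \sigma=\frac{(Nt(1-t))^{1/3}}{1+t}.
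\end{equation}
Considering $k\le N^2$ and $k\ge N^2$ separately, one finds $\sigma\asymp\min(k^{1/6},Nk^{-1/3})$. Our main result is the following.

\begin{thm}\label{main}
For every $m\ge1$ there are constants $C,c,\sigma_0>0$, depending only on $m$, such that for all $N,k\ge1$,
\begin{equation}\label{TV}
\dTV\Bigl((L_j-j)_{j\le m},\ \bigl(\lfloor\eta N+\sigma\xi_j\rfloor\bigr)_{j\le m}\Bigr)\le C\sigma^{-2}.
\end{equation}
If $\sigma\ge\sigma_0$, then this distance is at least $c\sigma^{-2}$, and
\begin{equation}\label{tail}
\Prob(|L_j-\eta N|\ge x\sigma)\le Ce^{-cx},\qquad j\le m,\quad x\ge0.
\end{equation}
In particular, if $k\to\infty$ and $k/N^3\to0$, then $\bigl((L_j-\eta N)/\sigma\bigr)_{j\le m}$ converges to $(\xi_j)_{j\le m}$ in distribution and with all joint moments.
\end{thm}

If $k=\frac{t_0^2}{1-t_0^2}N^2+o(N^{4/3})$, then $t=t_0+o(N^{-2/3})$, so the last statement contains the theorem of \cite{Baik}. For the leftmost walker, \eqref{TV} gives $|\Prob(L_1\le l)-F_1((l-\eta N)/\sigma)|\le C\sigma^{-2}$ for all $N$, $k$ and all integers $l$.

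The next theorem covers the remaining values of $k$. We write $\Lag_n$ for the Laguerre polynomials.

\begin{thm}\label{crit}
Suppose that $k\to\infty$ and $N^3/(2k)\to a\in[0,\infty)$, and fix $m$. If $a=0$, then $\Prob(L_m=N)\to1$. If $a>0$, then $(L_j-j-N)_{j\le m}$ converges in distribution to the $m$ largest points of the Pfaffian process on the negative integers with kernel $\mathcal K_A$, where
\begin{equation}\label{lag}
A_{-1-n}(r)=(-1)^ne^{-a-r}\Lag_n(2a+2r),\qquad n\ge0.
\end{equation}
In both cases $\Prob(L_1=N)\to e^{-a}$.
\end{thm}

Thus the range $1\ll k\ll N^3$ cannot be enlarged. Outside it, along a subsequence, $L_1$ has an atom whose mass is bounded below, so no rescaling has a continuous limit. The process in Theorem \ref{crit} is a Pfaffian relative of the discrete Laguerre ensemble of Borodin and Olshanski \cite{BO}.

Since the constants in Theorem \ref{main} are uniform in $N$, we also obtain a result for Fisher's other model, the random turn model. There the displacements after $k$ steps are the row lengths $\lambda_j$ of a uniform standard Young tableau of size $k$ \cite{For}. Equivalently, $\lambda$ is the Robinson--Schensted shape of a uniform involution.

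\begin{cor}\label{cor}
For this $\lambda$, and with $\varrho=\sqrt{k+1/4}-1/2$, as $k\to\infty$,
\[
\dTV\Bigl((\lambda_j-j)_{j\le m},\ \bigl(\lfloor2\varrho+\varrho^{1/3}\xi_j\rfloor\bigr)_{j\le m}\Bigr)\asymp k^{-1/3}.
\]
\end{cor}

We compare these statements with earlier work. For involutions, Baik and Rains \cite{BR} found the limit laws of the first two rows. Forrester, Nagao and Rains \cite{FNR} obtained joint limits when the number of fixed points is prescribed. The best rate known to us for $\lambda_1$ is Bornemann's bound $O(k^{-1/6}\sqrt{\log k})$ for the distribution function on bounded sets \cite{Bor}. He also derived an expansion starting at order $k^{-1/3}$, by a formal de-Poissonization. For Poissonized matchings the corresponding correction is due to Baik and Jenkins \cite{BJ}.

When the size $k$ is randomized, our model becomes a Pfaffian Schur measure \cite{BoR}. For fixed $t$, edge limits of the rows of such measures are known, including for the associated processes \cite{BBCS,BBNV,DY}. Weak joint convergence at fixed $t$ is therefore to be expected from existing methods. The main new points here are the uniformity in $(N,k)$, the total variation distance, and its exact order at fixed size.

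\bigskip
As in \cite{Baik}, we start from the bijection of Guttmann, Owczarek and Viennot \cite{GOV}. Listing the times of the left moves of $P_j$ in column $j$ produces a semistandard Young tableau of size $k$ with entries at most $N$. Let $d_\lambda$ be the number of such tableaux of shape $\lambda$. Then $L_j$ is the length of the $j$th column of a partition $\lambda\vdash k$ chosen with probability proportional to $d_\lambda$.

Section \ref{sec2} contains the proofs. We expand the generating function to second order, and use the positivity of probabilities to control the correction term in the left tail. We then return to fixed $k$ by Fourier inversion, as in analytic de-Poissonization \cite{JS}. The arcs away from the real axis, which are the usual obstacle, are controlled by the recurrence of Lemma \ref{rec}. The asymptotics of the contour integrals that we need are proved separately in Section \ref{sec3}.

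\section{Proof}\label{sec2}

We fix $m$. The constants $C,c>0$ may depend on $m$ and on the order of a derivative or of an error term, but never on $N,k,t$. For any $N$ and $t\in(0,1)$ we define $\eta,\sigma$ by \eqref{par}, and put
\[
h=\frac1\sigma,\qquad \tau=\frac{1-t}{1+t},\qquad s=\frac{Nt}{1-t},\qquad \hat x=h\bigl(x+\tfrac12-\eta N\bigr)\quad(x\in\mathbb Z).
\]
Note that $\sigma^3\le Nt\le s$ and $\sigma^3\le N(1-t)$.

For a bounded function $g$ on partitions and $|w|<1$, let
\[
G_g(w)=\sum_\lambda w^{|\lambda|}d_\lambda\,g(\lambda),\qquad \phi_g(w)=\frac{G_g(w)}{Z(w)},
\]
where, by Littlewood's identity \cite[Corollary 7.13.8]{Sta},
\[
Z(w)=G_1(w)=(1-w)^{-N}(1-w^2)^{-N(N-1)/2}.
\]
Thus $\phi_g(t)$ is the expectation of $g$ under the probability $\Prob^t(\lambda)=t^{|\lambda|}d_\lambda/Z(t)$. The first equation of \eqref{par} says that $\Exp^t|\lambda|=k$. For integers $y_1>\dots>y_m$, we write $\phi(y;w)$ for $\phi_g(w)$ when $g$ is the indicator of $\{L_j-j=y_j,\ j\le m\}$.

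Set
\begin{equation}\label{A}
F_w(z)=\Bigl(\frac{1+wz}{1+w/z}\Bigr)^N,\quad v=\frac2h\,\frac{z-1}{z+1},\quad A_x(r)=\frac2h\oint\frac{F_w(z)z^{-x-1}}{1+z}\,e^{-vr}\frac{dz}{2\pi i},
\end{equation}
where the contour is any circle of radius greater than $1$ about the origin. We have $\operatorname{Re}v>0$ on the contour, and $A_x=0$ for $x\ge N$.

\begin{lem}\label{pf}
Under $\Prob^t$, the set $\{L_j-j:j\ge1\}$ is a Pfaffian process with kernel $\frac h2\mathcal K_A$, where $A$ is given by \eqref{A} with $w=t$. This remains true if $h$ is replaced throughout by any positive number.
\end{lem}

\begin{proof}
Put
\[
f_x(z)=\frac{F_t(z)z^{-x-1}}{1+z},\qquad \tilde f_x(z)=\frac{F_t(z)z^{-x-1}}{1-z},\qquad q=\frac{z-z'}{zz'-1}.
\]
All integrals below are over circles near the unit circle and carry a factor $1/(2\pi i)$ for each variable. The conjugate partition $\lambda'$ has weight $s_{\lambda'}(\rho)$, where $\rho$ is the specialization with $\sum_nh_n(\rho)z^n=(1+tz)^N$. We apply the formula of Borodin and Rains \cite{BoR} in the form \cite[Theorem 2.2]{BBNV}, and invert each variable in which $F_t$ occurs in the denominator. It states that the process is Pfaffian, with kernel
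\begin{align*}
K_{11}(x,y)&=\iint q\,f_x(z)f_y(z'),&&|z|,|z'|>1,\\
K_{12}(x,y)&=\iint q\,f_x(z)\tilde f_y(z'),&&|z'|<1<|zz'|,\\
K_{22}(x,y)&=\iint q\,\tilde f_x(z)\tilde f_y(z'),&&|z|,|z'|<1.
\end{align*}

Move all contours outside the unit circle. In $K_{12}$, the pole $z'=1$ contributes $\oint f_x$. In $K_{22}$, first move $z$ across $1$, keeping $|zz'|<1$. This contributes $-\oint\tilde f_y-1$. Then move $z'$ across $1/z$, which contributes $\oint\frac{z+1}{z-1}z^{y-x-1}=1-\sgn(x-y)$, and across $1$, which contributes $\oint\tilde f_x$. All these single integrals are outside the unit circle.

Finally, $q=(v-v')/(v+v')=\omega(e^{-vr},e^{-v'r})$, while $\oint f_xe^{-vr}=\frac h2A_x(r)$ and $\oint\tilde f_xe^{-vr}=-B_x(r)$. So the kernel is $\mathcal K_A$ with its first row and first column multiplied by $h/2$. It has the same Pfaffians as $\frac h2\mathcal K_A$.
\end{proof}

We now write these Pfaffians as products of bounded operators. The resulting estimates are of the same kind as the Gram bounds for time-ordered determinants in \cite{PS}. On $\mathcal H=H^1(0,\infty)\oplus\mathbb C$ consider the bounded bilinear form
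\[
\beta\bigl((f,a),(g,b)\bigr)=\omega(f,g)+bf(0)-ag(0)-ab .
\]
For $\mathbf f\in\mathcal H$, let $\psi(\mathbf f)$ be the operator on the fermionic Fock space of $\mathcal H$ given by exterior multiplication by $\mathbf f$ plus contraction with $\beta(\mathbf f,\cdot)$. It is linear in $\mathbf f$, and $\|\psi(\mathbf f)\|\le C\|\mathbf f\|$. Write $\langle\cdot\rangle$ for the vacuum expectation. By Wick's formula, $\langle\psi(\mathbf f_1)\cdots\psi(\mathbf f_{2n})\rangle$ is the Pfaffian with entries $\beta(\mathbf f_i,\mathbf f_j)$ for $i<j$. So for any family $A$, the operators
\[
V_x=\tfrac12\psi(A_x,0)\,\psi(-B_x,1)
\]
satisfy
\[
\Pf[\tfrac12\mathcal K_A(x_i,x_j)]=\langle V_{x_1}\cdots V_{x_n}\rangle\qquad\text{for }x_1>\dots>x_n.
\]
The anticommutator of $\psi(f,a)$ and $\psi(g,b)$ is $-2ab$, and hence $V_x^2=0$.

From now on $V_x$ refers to the family \eqref{A}. Inclusion--exclusion gives
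\begin{equation}\label{prod}
\phi(y;w)=h^m\Bigl\langle\prod_{x>y_1}(1-hV_x)\;V_{y_1}\prod_{y_1>x>y_2}(1-hV_x)\;V_{y_2}\cdots V_{y_m}\Bigr\rangle,
\end{equation}
with $x$ decreasing from left to right. This holds first for $0<w<1$, and then for $|w|<1$ by analyticity.

We write $V(x)$ for the operator of the family $\Ai(x+\cdot)$. It is entire in $x$. For real $x$ and bounded complex $\delta$, standard Airy estimates give
\begin{equation}\label{Vb}
\|V^{(j)}(x+\delta)\|\le C(e^{-x}+e^{-2x}),\qquad \|V(x)\|\le C(1+|x|)^{5/4}.
\end{equation}
For the second bound, note that the $H^1$ norms of $\Ai(x+\cdot)$ and of its tail integral are $O((1+|x|)^{3/4})$ and $O((1+|x|)^{1/2})$. Let
\[
U(a,b)=\sum_{n\ge0}(-1)^n\int_{a>z_1>\dots>z_n>b}V(z_1)\cdots V(z_n)\,dz .
\]
Inclusion--exclusion shows that the density of $(\xi_1,\dots,\xi_m)$ on the chamber $\mathcal W=\{X_1\ge\dots\ge X_m\}$ is
\begin{equation}\label{J}
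J(X)=\bigl\langle U(\infty,X_1)V(X_1)U(X_1,X_2)V(X_2)\cdots V(X_m)\bigr\rangle .
\end{equation}
For $X\in\mathcal W$ put $M=\max(1,-X_m)$, and let $\Gamma$ denote any quantity of the form $C\exp(CM^{9/4})$. By \eqref{Vb}, each $U$ in \eqref{J} has norm at most $\Gamma$, and $|\partial^\alpha J(X)|\le\Gamma e^{-X_1}$ for every $\alpha$. Since $V^2=0$, the density $J$ vanishes on $\partial\mathcal W$.

\begin{lem}\label{Jtail}
We have $\Prob(\xi_m\le-x)\le Ce^{-cx^3}$ and $\Prob(\xi_1\ge x)\le Ce^{-x}$ for $x\ge0$. Moreover, $|\partial^\alpha J(X)|\le Ce^{-X_1/2-cM^3}$ on $\mathcal W$ for $|\alpha|\le2$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{RRV}, the $-\xi_j$ are jointly distributed as the eigenvalues of the form $\int_0^\infty(f'^2+rf^2)\,dr+2\int_0^\infty f^2\,db$, with $f(0)=0$ and $b$ a Brownian motion. For large $x$, take $m$ normalized bump functions with disjoint supports in $(0,x/4)$, dilated from fixed ones. On each of them the form is at most $x/2$ plus a centered Gaussian of variance $O(1/x)$. The min--max principle gives the first bound. The second follows from $\Prob(\xi_1\ge x)\le\int_x^\infty\|V\|$.

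On the simplex $\Delta=X+\{1\ge z_1\ge\dots\ge z_m\ge0\}$ we now have $\|J\|_{L^1}\le Ce^{-cM^3}$ and $\|J\|_{C^3}\le\Gamma$. The interpolation inequality $\|J\|_{C^2}\le C\|J\|_{L^1}^{\epsilon}\|J\|_{C^3}^{1-\epsilon}$ on $\Delta$, with $\epsilon=1/(m+3)$, gives $|\partial^\alpha J(X)|\le\Gamma e^{-cM^3}$. Take the geometric mean with the bound $\Gamma e^{-X_1}$, and use $9/4<3$.
\end{proof}

We can now expand the generating function. For $w=te^{i\theta}$ with $|\theta|\le\sqrt\sigma/s$, put
\begin{equation}\label{delta}
\delta=hN\Bigl(\frac{1-w}{1+w}-\tau\Bigr)=-\frac{2ihNt}{(1+t)^2}\,\theta+O(hNt\,\theta^2).
\end{equation}
Then $|\delta|\le Chs|\theta|\le Ch^{1/2}$. We define $J(X+\delta)$ by replacing $V(\cdot)$ with $V(\cdot+\delta)$ in \eqref{J}.

\begin{prop}\label{gen}
There is a function $J_1(X;\tau)$ on $\mathcal W\times[0,1]$, affine in $\tau^2$, with $|J_1|+|\nabla_XJ_1|\le\Gamma e^{-X_1}$ and the following property. Let $\sigma$ be large, let $y_1>\dots>y_m$, put $X=(\hat y_1,\dots,\hat y_m)$, and assume that $e^{4M}\le\sigma$. Then for $w$ as above,
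\begin{gather}
\phi(y;w)=h^m\bigl[J(X+\delta)+h^2J_1(X;\tau)+O\bigl((h^3+h^2|\delta|)\Gamma\bigr)\bigr],\label{exp}\\
|\phi(y;-w)|\le\exp(C\sigma\log^2\sigma).\label{neg}
\end{gather}
For $m=1$, as $X\to+\infty$,
\begin{equation}\label{right}
\begin{split}
2J''&=\Ai''+O(X^C\Ai^2),\\
2J_1&=\tfrac{2-3\tau^2}{60}\Ai^{(5)}-\tfrac18\Ai''+O(X^C\Ai^2).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Put $\varepsilon=h^3+h^2|\delta|$. Proposition \ref{asy} below gives
\[
V_x=V(\hat x+\delta)+h^2W(\hat x)+O\bigl(\varepsilon(e^{-\hat x}+e^{-2\hat x})\bigr).
\]
Here $W(z)$ is the first variation of $\frac12\psi(A,0)\psi(-B,1)$ at $A=\Ai(z+\cdot)$ in the direction $A_z^*$ of \eqref{Astar}. It is affine in $\tau^2$ and satisfies the first bound in \eqref{Vb}.

Let $U_\delta$ be defined like $U$, with $V(\cdot+\delta)$ in place of $V$. Since $h^2+|\delta|\le Ce^{-2M}$, the bounds \eqref{Vb} show that $h\sum_{x\ge y_m}\|V_x\|$ and $\int_{-M-1}^\infty\|V(z+\delta)\|\,dz$ are $O(M^{9/4})$. So all the partial products that occur below have norm at most $\Gamma$.

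We compare each factor of \eqref{prod} with its continuous counterpart by Taylor's formula. The identity $V^2=0$ removes the errors of relative order $h$, and it implies $VV'=-V'V$. For $z=\hat x\ge-M$ we obtain
\begin{align*}
1-hV_x&=U_\delta(z+\tfrac h2,z-\tfrac h2)+h^3E_0(z)+O(h\varepsilon\Gamma e^{-z}),\\
V_x&=U_\delta(z+\tfrac h2,z)V(z+\delta)U_\delta(z,z-\tfrac h2)+h^2E_1(z)+O(\varepsilon\Gamma e^{-z}),\\
V_x&=U_\delta(z+\tfrac h2,z)V(z+\delta)+h^2E_2(z)+O(\varepsilon\Gamma e^{-z}),
\end{align*}
where
\[
E_0=-W+\tfrac1{24}V''-\tfrac16V'V,\qquad E_1=W+\tfrac14V'V,\qquad E_2=W+\tfrac18V'V.
\]
In \eqref{prod}, use the second line for $y_1,\dots,y_{m-1}$, the third for $y_m$, and the first for all other $x$. The leading terms multiply to $J(X+\delta)$ exactly.

Now apply the identity $\prod a_i-\prod b_i=\sum_i a_1\cdots a_{i-1}(a_i-b_i)b_{i+1}\cdots$. A first application shows that corresponding partial products differ by $O(h^2\Gamma)$. A second then shows that, up to $O(\varepsilon\Gamma)$, only the terms with a single factor $E_i$ remain. In these terms we set $\delta=0$, move the endpoints of the neighboring $U$'s by $h/2$, and replace the sum over $x$ by an integral. This again costs $O(\varepsilon\Gamma)$.

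We arrive at \eqref{exp}, where $J_1$ is the sum of the following terms:
\begin{itemize}
\item for each $j$, the expression \eqref{J} with $V(X_j)$ replaced by $E_1(X_j)$, or by $E_2(X_m)$ if $j=m$;
\item the integral over $z>X_m$ of \eqref{J} with $E_0(z)$ inserted at its place in the order.
\end{itemize}
The bounds on $J_1$ follow from \eqref{Vb}.

As $z\to+\infty$, the operators $V(z)$, $W(z)$ and their derivatives have norm $O(z^C\Ai(z))$. So for $m=1$, up to terms $O(X^C\Ai^2)$, we have $J''=\langle V''\rangle=\frac12\Ai''$ and $J_1=\langle W\rangle=\frac12A_X^*(0)$. This is \eqref{right}.

For the parameter $-w$, Proposition \ref{asy} gives $\|V_x\|\le\sigma^Ce^{-\hat x}$ when $\hat x\ge-M$. Hence
\[
|\phi(y;-w)|\le\prod_{x\ge y_m}(1+\sigma^Ce^{-\hat x})\le\exp(C\sigma\log^2\sigma).\qedhere
\]
\end{proof}

Our upper bound for $|J_1|$ grows in the left tail. A one-sided bound will be enough, and it follows from the fact that probabilities are non-negative.

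\begin{lem}\label{pos}
For $X\in\mathcal W$ and $0<\tau<1$, we have $J_1(X;\tau)\ge-Ce^{-X_1/2-cM^3}$.
\end{lem}

\begin{proof}
We may assume that $M$ is large. By Lemma \ref{Jtail}, $J\le Ce^{-3c_0M^3}$ at the points of $\mathcal W$ within distance $1$ of $X$, for some $c_0>0$. Keep $t$ fixed, and choose an auxiliary $N'$ whose scale $\sigma'=1/h'$ lies in $[e^{c_0M^3},2e^{c_0M^3}]$. This is possible because $\sigma'^3$ is linear in $N'$ with slope less than $1$.

Choose integers $y'_1>\dots>y'_m$ whose rescaled position $X'$ in this auxiliary model satisfies $|X'-X|\le Ch'$. The corresponding probability is non-negative, so \eqref{exp} with $\delta=0$ gives
\[
0\le J(X')+h'^2J_1(X';\tau)+h'^3\Gamma .
\]
Therefore
\[
J_1(X;\tau)\ge-C\sigma'^2e^{-3c_0M^3}-h'\Gamma\ge-\Gamma e^{-c_0M^3}.
\]
Take the geometric mean of this bound on the negative part with $|J_1|\le\Gamma e^{-X_1}$.
\end{proof}

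We turn to the passage from $\Prob^t$ to $\Prob$. The next identity comes from Kerov's $\mathfrak{sl}_2$ operators on partitions; see \cite{Ok}. Let $c(\square)$ be the column index minus the row index of a box, and define
\[
\begin{split}
\mathcal Dg(\mu)={}&\sum_{\square\text{ addable}}(N+c(\square))\bigl(g(\mu+\square)-g(\mu)\bigr)\\
&+\sum_{\square\text{ removable}}(N+c(\square))\bigl(g(\mu)-g(\mu-\square)\bigr).
\end{split}
\]
Only partitions with at most $N$ rows matter, and for them all the weights $N+c(\square)$ are non-negative. So $\mathcal Dg\ge0$ if $g$ is increasing under inclusion.

Let $\mathcal G_m$ be the set of functions of $(L_1,\dots,L_m)$ bounded by $1$ in modulus. For $g\in\mathcal G_m$, only boxes in the first $m$ columns contribute to $\mathcal Dg$, and their weights are at most $N+m$. Hence
\begin{equation}\label{loc}
g\in\mathcal G_m\quad\Longrightarrow\quad \mathcal Dg\in CN\,\mathcal G_{m+1}.
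\end{equation}

\begin{lem}\label{rec}
Let $G_n=\sum_{\lambda\vdash n}d_\lambda g(\lambda)$, with $G_{-1}=0$. Then
\begin{equation}\label{rec1}
(n+1)G_{n+1}=NG_n+(N^2+n-1)G_{n-1}+\sum_{\mu\vdash n}d_\mu\,\mathcal Dg(\mu).
\end{equation}
Equivalently, $(1-w^2)G_g'=(N+N^2w)G_g+G_{\mathcal Dg}$, or $(1-w^2)\phi_g'=\phi_{\mathcal Dg}$.
\end{lem}

\begin{proof}
Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. The hook content formula reads $d_\lambda=f^\lambda\prod_{\square\in\lambda}(N+c(\square))/|\lambda|!$. We use three identities:
\begin{gather*}
\sum_{\mu=\lambda-\square}(N+c(\square))\,d_\mu=|\lambda|\,d_\lambda,\qquad \sum_{\mu=\nu+\square}(N+c(\square))\,d_\mu=(N^2+|\nu|)\,d_\nu,\\
\sum_{\text{addable}}(N+c(\square))-\sum_{\text{removable}}(N+c(\square))=N .
\end{gather*}
The first is the branching rule $f^\lambda=\sum f^\mu$. The second holds because, under the transition probabilities $f^\mu/(|\mu|f^\nu)$, the number $c(\square)$ has mean $0$ and variance $|\nu|$ \cite{Ker}. The third holds because there is one more addable box than there are removable ones, and the two sums of $c(\square)$ agree.

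The first two identities give
\begin{align*}
(n+1)G_{n+1}&=\sum_{\mu\vdash n}d_\mu\sum_{\text{addable}}(N+c(\square))\,g(\mu+\square),\\
(N^2+n-1)G_{n-1}&=\sum_{\mu\vdash n}d_\mu\sum_{\text{removable}}(N+c(\square))\,g(\mu-\square).
\end{align*}
Subtract, and use the third identity.
\end{proof}

\begin{lem}[de-Poissonization]\label{dep}
Let $N,k,t$ be related by \eqref{par}. Suppose that $s\le N^3$, and that $R$ is large with $R^3\le Nt$. Put $I=[-R/s,R/s]$. Then $\Prob^t(|\lambda|=k)\asymp1/s$, and there is a complex function $\gamma$ on $I$ such that, for each fixed $q$ and all $g\in\mathcal G_m$,
\begin{equation}\label{dep1}
\Exp g=\int_I\phi_g(te^{i\theta})\gamma(\theta)\,d\theta+O\Bigl(R^{-q}+Re^{-Nt}\max_{\theta\in I}|\phi_g(-te^{i\theta})|\Bigr).
\end{equation}
It satisfies $\int_I\gamma=1$, $\int_I|\theta|^j|\gamma|=O(s^{-j})$ for $j\ge0$, and
\begin{equation}\label{mom}
\int_I\theta\gamma=O\Bigl(\frac1{sNt}\Bigr),\qquad \int_I\theta^2\gamma=\frac{(1-t^2)^2}{2N^2t^2}\bigl(1+O(R^{-3})\bigr).
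\end{equation}
\end{lem}

\begin{proof}
Let $w=te^{i\theta}$, $H_g(\theta)=\Exp^t[g\,e^{i\theta(|\lambda|-k)}]$ and $\chi=H_1$. Then $H_g=\phi_g(w)\chi$, and
\begin{equation}\label{inv}
\frac1{2\pi}\int_{-\pi}^\pi H_g\,d\theta=\Prob^t(|\lambda|=k)\,\Exp g .
\end{equation}
The cumulants $\kappa_j=(t\partial_t)^j\log Z(t)$ of $|\lambda|$ satisfy
\[
\kappa_2=\frac{2N^2t^2+Nt(1+t^2)}{(1-t^2)^2}\asymp s^2,\qquad \kappa_j\le Cs^j(Nt)^{2-j}\quad(j\ge2).
\]
The Taylor coefficients of $\log Z$ are non-negative, so $|(\log\chi)'''|\le\kappa_3$. Hence, on $I$,
\[
\chi(\theta)=e^{-\kappa_2\theta^2/2}\bigl(1+O(|s\theta|^3/(Nt))\bigr).
\]
It follows that $|\int_I\chi|\asymp1/s$, and that $\gamma=\chi/\int_I\chi$ has the stated moments. On $\pi+I$ we have $|1-w|\ge1$, and therefore $|\chi|\le(1-t)^N\le e^{-Nt}$.

It remains to treat the other values of $\theta$. Lemma \ref{rec} can be written as
\begin{equation}\label{ode}
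\alpha H_g=i(1-w^2)H_g'+wH_{\mathcal Dg},\qquad \alpha(\theta)=k-Nw-(N^2+k)w^2 .
\end{equation}
Put $b=(N^2+k)t^2=k-Nt$, so that $b\ge Nts/2$. As a polynomial in $w$, $\alpha$ has the roots $t$ and $-t'$, with $t'\ge t$. Hence $|\alpha|\ge2b|\sin\theta|$. Each $\theta$-derivative of $\alpha$ is $O(b)$, and $|1-w^2|\le1-t^2+2t^2|\sin\theta|$. Moreover,
\[
\frac{s(1-t^2)}b\le\frac Cs,\qquad \frac{st^2}b\le\frac CN,\qquad \frac{Nt}b\le\frac Cs .
\]
Let $T_{j,m}(\theta)=\sup_{g\in\mathcal G_m}s^{-j}|H_g^{(j)}(\theta)|$. Differentiate \eqref{ode} $j$ times, divide by $s^j\alpha$, and use \eqref{loc}. This yields
\[
T_{j,m}\le C\Bigl(\frac1{s|\sin\theta|}+\frac1N\Bigr)\max_{i\le j+1}T_{i,m+1}.
\]
The cumulant bounds give $T_{j,m}\le C$ for each $j$. Iterating, we obtain for every fixed $p$
\[
|H_g(\theta)|\le C\bigl((s|\sin\theta|)^{-p}+N^{-p}\bigr).
\]

Take $p=q+3$. Since $s\le N^3$ and $R\le N$, the complement of $I\cup(\pi+I)$ contributes $O(R^{-q}/s)$ to \eqref{inv}. For $g=1$ we get
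\[
2\pi\Prob^t(|\lambda|=k)=\int_I\chi+O(R^{-q}/s).
\]
Insert this into \eqref{inv} for general $g$, and divide by $\int_I\chi$.
\end{proof}

When $\sigma$ is large we apply this lemma with $R=\sqrt\sigma$. This is allowed because $R^6\le Nt$ and $s\le N^2$.

\begin{lem}\label{tails}
For large $\sigma$, the bound \eqref{tail} holds under $\Prob^t$ and under $\Prob$.
\end{lem}

\begin{proof}
Condition $\Prob^t$ on there being at most $p$ columns. By the hook content formula, the law of $y_i=L_i-i$, $i\le p$, is proportional to
\[
\prod_{i<j}(y_i-y_j)\prod_i\frac{t^{y_i}}{(y_i+p)!\,(N-1-y_i)!},\qquad N-1\ge y_1>\dots>y_p\ge-p .
\]
By \cite[Theorem 4]{BKM}, if a law on ordered integer vectors is a product of log-concave functions of the coordinates and of their differences, then each coordinate has a log-concave law. Letting $p\to\infty$, we see that $L_j$ is log-concave under $\Prob^t$. Hence $\Prob^t(L_j\ge l)$ and $\Prob^t(L_j\le l)$ are log-concave in $l$. Summing \eqref{exp} with $\delta=0$ over a large fixed box gives $\Prob^t(|L_j-\eta N|\le C\sigma)\ge3/4$. These two facts imply \eqref{tail} for $\Prob^t$.

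Now let $g$ be the indicator of $\{L_j\ge l\}$ or of $\{L_j\le l\}$. Put $x_n=t^nG_n/Z(t)\ge0$, so that $\sum x_n=\phi_g(t)$. We have $k\asymp sNt$, so for $|n-k|\le2s+2$ the recurrence \eqref{rec1} reads
\[
x_{n+1}=(1+O(1/s))\,x_{n-1}+a_nx_n+e_n,\qquad 0\le a_n\le C/s .
\]
Here $e_n\ge0$ if $g$ is increasing, and $e_n\le0$ if $g$ is decreasing. For $0\le i\le s$, iteration gives $x_k\le Cx_{k+2i}$ in the first case, and $x_k\le Cx_{k-2i}+C\phi_g(t)/s$ in the second. Averaging over $i$, we get $x_k\le C\phi_g(t)/s$. Since $x_k=\Prob^t(|\lambda|=k)\,\Exp g$, Lemma \ref{dep} gives $\Exp g\le C\phi_g(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\sigma$ is large. Let $P(y)$ and $\widehat P(y)$ be the mass functions of the two random vectors in \eqref{TV}, and let $X=(\hat y_1,\dots,\hat y_m)$.

Suppose that $y$ is strictly decreasing and $e^{4M}\le\sigma$. Apply Lemma \ref{dep} with $R=\sqrt\sigma$ and $q=2m+6$. By \eqref{neg} and $Nt\ge\sigma^3$, the error in \eqref{dep1} is $O(h^{m+3})$. By \eqref{delta} and \eqref{mom},
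\[
\int_I\delta\gamma=O(h^4),\qquad \int_I\delta^2\gamma=-2\tau^2h^2+O(h^3),\qquad \int_I|\delta|^j|\gamma|=O(h^j).
\]
The function $J(X+\delta)$ is holomorphic in $\delta$ and bounded by $\Gamma$ on any disc $|\delta|\le Ce^{-2M}$. We expand it to second order in \eqref{exp} and integrate against $\gamma$. With $D=\partial_1+\dots+\partial_m$, this gives the local expansion
\begin{equation}\label{LLT}
P(y)=h^m\Bigl[J(X)+h^2\bigl(J_1(X;\tau)-\tau^2D^2J(X)\bigr)+O(h^3\Gamma)\Bigr].
\end{equation}

\emph{Upper bound.} The distance in \eqref{TV} equals $\sum_y(\widehat P(y)-P(y))_+$. Here $\widehat P(y)$ is the integral of $J$ over the part of $\mathcal W$ in the cube of side $h$ centered at $X$. By Lemma \ref{Jtail}, the $y$ outside the region
\[
X_m\ge-C_1(\log\sigma)^{1/3},\qquad X_1\le C_1\log\sigma
\]
have total $\widehat P$-mass $O(h^2)$, if $C_1$ is large enough. Inside this region $e^{4M}\le\sigma$ and $\Gamma=\sigma^{o(1)}$. Note also that the bounds in Lemmas \ref{Jtail} and \ref{pos} are at most $Ce^{-c|X|}$ in modulus.

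If $y$ is weakly but not strictly decreasing, then $J(X)=0$, so $\widehat P(y)\le Ch^{m+1}e^{-c|X|}$. These $y$ lie on $m-1$ hyperplanes, and contribute $O(h^2)$ in total. If $y$ is strictly decreasing, then its cube lies in $\mathcal W$, and the midpoint rule gives
\[
\widehat P(y)=h^mJ(X)+O(h^{m+2}e^{-c|X|}).
\]
Together with \eqref{LLT} and Lemmas \ref{Jtail} and \ref{pos}, this yields
\[
\widehat P(y)-P(y)\le Ch^{m+2}e^{-c|X|}+h^{m+3}\Gamma .
\]
The sum over the region is at most $Ch^2+h^3\sigma^{o(1)}$, which proves \eqref{TV}.

\emph{Lower bound.} It is enough to take $m=1$. On compact sets of $X$, \eqref{LLT} and the midpoint rule give
\[
P(y)-\widehat P(y)=h^3Q_\tau(X)+O(h^4),\qquad Q_\tau=J_1-\bigl(\tau^2+\tfrac1{24}\bigr)J''.
\]
By \eqref{right}, as $X\to+\infty$,
\begin{equation}\label{Q}
2Q_\tau=\tfrac{2-3\tau^2}{60}\Ai^{(5)}-\bigl(\tau^2+\tfrac16\bigr)\Ai''+O(X^C\Ai^2).
\end{equation}
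Since $|\Ai^{(j)}(X)|\sim X^{j/2}\Ai(X)$, there is no $\tau\in[0,1]$ for which $Q_\tau$ vanishes identically on $[0,\infty)$. By compactness there are $X_0,c>0$ such that $\int_0^{X_0}|Q_\tau|\ge c$ for all $\tau\in[0,1]$. Summing over $0\le X\le X_0$ gives the lower bound.

The bound \eqref{tail} is Lemma \ref{tails}. Together with \eqref{TV}, it gives convergence in distribution and of all joint moments when $\sigma\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $k$ and let $N\to\infty$ in Theorem \ref{main}. Then $d_\lambda/N^k\to f^\lambda/k!$ and $Nt\to\varrho$, so $\eta N\to2\varrho$ and $\sigma\to\varrho^{1/3}$. Both laws converge in total variation. Since $f^\lambda=f^{\lambda'}$, we may exchange rows and columns.
\end{proof}

\begin{rem}
At $\tau=1$, the main terms in \eqref{Q} agree with the right tail of the derivative of $-\frac{x^2}{60}F_1'-\frac65F_1''$. This is the correction predicted for involutions in \cite{Bor}.
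\end{rem}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $Z_n=\sum_{\lambda\vdash n}d_\lambda$. The formula for $Z(w)$ shows that $Z_n$ is nondecreasing, so \eqref{rec1} with $g=1$ gives $Z_{n+1}/Z_n\le1+2N^2/(n+1)$. Deleting a column of length $N$ does not change $d_\lambda$. Hence, for $k>mN$,
\[
\Prob(L_m=N)=Z_{k-mN}/Z_k\ge\exp\bigl(-2mN^3/(k-mN)\bigr).
\]
This settles the case $a=0$.

Let $a>0$. Then $N(1-t)\to a$ and $s\asymp N^2$, so Lemma \ref{dep} applies with $R=N^{1/4}$. We use Lemma \ref{pf} and \eqref{prod} with $h$ replaced by $2$. Changing the variable in \eqref{A} to $v=(z-1)/(z+1)$, and writing $\tau_w=(1-w)/(1+w)$, we find
\[
A_{N-1-n}(r)=\oint_{|v-1|=1/2}\Bigl(\frac{1+v}{1-v}\Bigr)^n\Bigl(\frac{1-\tau_wv}{1+\tau_wv}\Bigr)^N\frac{e^{-vr}}{v-1}\,\frac{dv}{2\pi i}.
\]
For $w=te^{i\theta}$ with $\theta\in I$, we have $N\tau_w\to a/2$ uniformly, so the $N$th power tends to $e^{-av}$. Multiplying the limiting integral by $p^n$ and summing over $n$, for small $p$, gives $(1+p)^{-1}\exp(-(a+r)\frac{1-p}{1+p})$. This is the generating function of \eqref{lag}. Since $\tau_{-w}=1/\tau_w$, the $N$th power also stays bounded when $w$ is replaced by $-w$.

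For fixed $y_j-N$, the product \eqref{prod} has a fixed number of nontrivial factors. So $\phi(y;w)$ converges uniformly on $I$ to a limit independent of $\theta$, and $\phi(y;-w)$ is bounded. By \eqref{dep1}, $P(y)$ has the same limit as $\phi(y;t)$. The correlation functions under $\Prob^t$ converge as well, which constructs the limiting Pfaffian process.

It remains to check that $N-L_m$ is tight under $\Prob^t$. By Lemma \ref{rec}, $\Prob^t(L_m\ge l)$ is nondecreasing in $t$. So it suffices to consider $t'=1-a'/N$, with $a'>a$ fixed and large. For this parameter, $N(1-\eta)$ and $\sigma$ converge to finite limits, and $\sigma$ is large. Tightness follows from Lemma \ref{tails}. Finally, $\Prob(L_1=N)\to\Pf\mathcal K_A(-1,-1)=e^{-a}$.
\end{proof}

\section{Asymptotics of the contour integrals}\label{sec3}

In this section we prove the expansion of \eqref{A} that was used in Proposition \ref{gen}. Throughout, $\sigma$ is large, $w=te^{i\theta}$ with $|\theta|\le\sqrt\sigma/s$, and $\delta$ is given by \eqref{delta}. In particular $|\theta|\le\sigma^{-5/2}$. The single contour $|z|=e^h$ will serve for all $t\in(0,1)$.

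\begin{lem}\label{contour}
For $\nu$ complex with $|h\nu|\le1/2$,
\begin{equation}\label{local}
\log F_w(e^{h\nu})-\eta Nh\nu=\frac{\nu^3}3-\delta\nu+\frac{3\tau^2-2}{60}h^2\nu^5+O\bigl(h^4|\nu|^7+h^2|\delta||\nu|^3\bigr).
\end{equation}
For $|\vartheta|\le\pi$,
\begin{equation}\label{global}
|F_w(e^{h+i\vartheta})|\le C\exp(\eta Nh-c\sigma^2\vartheta^2).
\end{equation}
\end{lem}

\begin{proof}
Put $u=\tanh(\zeta/2)$ and $\tau_w=(1-w)/(1+w)$. Then
\[
\log F_w(e^\zeta)=N\zeta-2N\artanh(\tau_wu).
\]
Since $\eta=1-\tau$ and $N\tau(1-\tau^2)=4\sigma^3$,
\[
\frac d{d\zeta}\bigl(\log F_t(e^\zeta)-\eta N\zeta\bigr)=\frac{4\sigma^3u^2}{1-\tau^2u^2}=\sigma^3\Bigl(\zeta^2+\frac{3\tau^2-2}{12}\zeta^4+O(\zeta^6)\Bigr).
\]
Also $|\tau_w|\le1$ and $N(\tau_w-\tau)=\sigma\delta$, so $\log F_w-\log F_t=-\sigma\delta(\zeta+O(\zeta^3))$. Setting $\zeta=h\nu$ gives \eqref{local}.

For $z=e^{h+i\vartheta}$, the modulus $|F_t(z)|$ is a function of $\cos\vartheta$, and
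\[
\frac{\partial\log|F_t(z)|}{\partial\cos\vartheta}=\frac{2Nt(1-t^2)\sinh h}{|1+tz|^2\,|1+t/z|^2}\ge c\sigma^2 .
\]
Together with \eqref{local} at $\nu=1$, this shows that
\[
|F_t(z)|\le C\exp\bigl(\eta Nh-c\sigma^2(1-\cos\vartheta)\bigr).
\]
For general $w$, put $t_1=te^{-h}$ and write
\[
|F_w(z)|=|F_t(ze^{i\theta})|\,\biggl|\frac{1+t_1e^{i(\vartheta+\theta)}}{1+t_1e^{i(\vartheta-\theta)}}\biggr|^N .
\]
The derivative of $\log|1+t_1e^{i\varphi}|$ in $\varphi$ has modulus
\[
\frac{t_1|\sin\varphi|}{|1+t_1e^{i\varphi}|^2}\le\frac{t|\varphi|}{1-t}.
\]
Indeed, the denominator is at least $1$ for $|\varphi|\le\pi/2$, and it is always at least $(1-t)|\sin\varphi|$. So the logarithm of the last factor is at most
\[
2s|\theta|(|\vartheta|+|\theta|)\le2\sqrt\sigma\,(|\vartheta|+|\theta|).
\]
This is absorbed by the Gaussian decay of the first factor, and \eqref{global} follows.
\end{proof}

For real $X$ define
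\begin{equation}\label{Astar}
A_X^*(r)=\frac{2-3\tau^2}{60}\Ai^{(5)}(X+r)-\frac18\Ai''(X+r)-\frac r{12}\Ai'''(X+r).
\end{equation}

\begin{prop}\label{asy}
For every integer $x$, in the norm of $H^1(0,\infty)$,
\[
A_x=\Ai(\hat x+\delta+\cdot)+h^2A_{\hat x}^*+O\bigl((h^4+h^2|\delta|)e^{-\hat x}\bigr).
\]
The same expansion holds for the tail integrals $\int_r^\infty$ of these functions. If $w$ is replaced by $-w$, then $\|A_x\|_{H^1}+\|B_x\|_{H^1}\le\sigma^Ce^{-\hat x}$.
\end{prop}

\begin{proof}
Substituting $z=e^{h\nu}$ in \eqref{A} gives
\[
A_x(r)=\frac1{2\pi i}\int_{1-i\pi\sigma}^{1+i\pi\sigma}\frac{F_w(e^{h\nu})e^{-\eta Nh\nu}}{\cosh(h\nu/2)}\,e^{-\hat x\nu}\,e^{-vr}\,d\nu,\qquad v=\frac2h\tanh\frac{h\nu}2 .
\]
The formula for $B_x$ has an extra factor $1/v$. On the contour,
\[
|e^{-\hat x\nu}|=e^{-\hat x},\qquad \operatorname{Re}v\ge\tfrac12,\qquad |v|\le C\sigma^2,\qquad |\cosh(h\nu/2)|\ge h/2 .
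\]
So the $H^1$ norms of $e^{-vr}$ and $e^{-vr}/v$ are $O(\sigma^2)$. Since $F_{-w}(z)=F_w(-z)$, the last assertion follows from \eqref{global}.

By \eqref{global} again, the part $|\operatorname{Im}\nu|\ge\sigma^{1/10}$ of the integral has norm $O(\sigma^Ce^{-c\sigma^{1/5}}e^{-\hat x})$. On the remaining part, $h^2\nu^5$ and $\delta\nu$ are uniformly small. There we use \eqref{local}, together with
\[
\frac1{\cosh(h\nu/2)}=1-\frac{h^2\nu^2}8+O(h^4|\nu|^4),\qquad e^{-vr}=e^{-\nu r}\Bigl(1+\frac{h^2\nu^3r}{12}\Bigr)+O(h^4|\nu|^C).
\]
The second expansion holds in $H^1$, and also after taking tail integrals. Up to an error of norm $O((h^4+h^2|\delta|)|\nu|^Ce^{-(\operatorname{Im}\nu)^2}e^{-\hat x})$, the integrand is therefore
\[
e^{\nu^3/3-(\hat x+r)\nu}\Bigl[e^{-\delta\nu}+h^2\Bigl(\frac{3\tau^2-2}{60}\nu^5-\frac{\nu^2}8+\frac{\nu^3r}{12}\Bigr)\Bigr].
\]
We extend its integral to the whole line $1+i\mathbb R$, at a cost of $O(e^{-c\sigma^{1/5}}e^{-\hat x})$. The formula $\Ai(X)=\frac1{2\pi i}\int_{1+i\mathbb R}e^{\nu^3/3-X\nu}\,d\nu$ completes the proof.
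\end{proof}

\end{document}
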